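\documentclass[aps,showpacs]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Loop series for quantum statistical models on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the loop series of Chertkov and Chernyak from classical models to
arbitrary quantum spin Hamiltonians on factor graphs. The result is exact,
holds at every positive temperature, and allows a sign problem. Messages are
imaginary-time correlation functions of a spin in a thermal environment. We
prove that the Belief-Propagation (BP) equations always have a solution of
this kind, with positive normalizations. The partition function equals the BP
contribution times a finite real series over generalized loops, whose sum over
any subgraph is positive. For diagonal Hamiltonians the classical series is
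recovered term by term. We also identify the first term. The mean partition
function of a random $M$-fold cover of the graph has an exponential growth
rate, and this rate is the BP contribution of a thermal solution. This is a
quantum counterpart of Vontobel's graph-cover theorem. In an explicit range of
high temperatures the solution is unique, the series for the free energy
converges geometrically, and the BP error per interaction is exponentially
small in the girth.
\end{abstract}

\pacs{05.30.-d,05.50.+q,75.10.Jm}

\maketitle

The Bethe-Peierls approximation \cite{Bethe}, known in information science as
Belief Propagation \cite{YFW} and abbreviated here as BP, solves a classical
statistical model exactly on a tree. Chertkov and Chernyak \cite{CC} found
what it omits on other graphs. They interpreted the BP equations as a choice
of gauge, in which the partition function becomes the BP contribution times a
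finite sum over generalized loops, i.e.\ subgraphs without vertices of degree
one. Their formula concerns binary classical spins. They anticipated that it
should extend to quantum systems, and named the Heisenberg model on a graph as
an example.

The series has since been extended to larger and to continuous classical
alphabets \cite{qary}, and to tensor networks of finite bond dimension
\cite{Evenbly}. Its logarithm has been reorganized into connected clusters
\cite{Welling}, and Midha and Zhang \cite{MZ} proved convergence when the loop
terms decay fast enough. The series for a tensor network presupposes a BP
solution whose normalizations do not vanish. With signed or complex weights
there may be none: on a single loop whose transfer matrix is a Jordan block,
the two messages on an edge are orthogonal. The existence problem has been
solved for a class of injective tensor network states \cite{MZMAG}. For Gibbs
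states, Ref.~\cite{MSTA} works with a tensor network approximation and argues
for loop decay near the infinite-temperature solution. On the Hamiltonian
side, BP with density matrices as messages \cite{QBP} is in general
approximate already on trees. The path-integral cavity method \cite{cavity} is
exact on trees, but it was developed for models with positive path weights. In
real time, loop corrections to messages that depend on whole trajectories have
been used numerically and proposed as a research program \cite{realtime}. We
know of no earlier exact loop series for a general Hamiltonian at arbitrary
temperature.

This paper supplies one. The Dyson expansion turns a quantum model into a
signed model on the same graph, with an infinite alphabet. We do not try to
remove the signs. Instead we restrict the messages to those that a thermal
environment can produce, and to their limits. This set is convex and is
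preserved by BP. On it every normalization is a ratio of true partition
functions, and is therefore bounded away from zero. Schauder's theorem then
gives a BP gauge at every temperature. (Schauder-type arguments were applied to
an approximate form of dynamical mean-field theory in \cite{Cances}.) Once the
gauge is known to exist, the expansion follows the pattern of
\cite{CC,Evenbly}.

A second question is what the first term means at low temperature, where BP
may have many solutions and the corrections need not be small. For nonnegative
weights, Vontobel \cite{Vontobel} showed that the Bethe partition function is
the growth rate of the mean partition function of graph covers. His proof
counts types and needs positivity. For the complex-valued double-edge factor
graphs of quantum information, Huang and Vontobel obtained an analogue under a
condition that makes the BP term dominant \cite{Huang}. We prove a cover
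theorem for all quantum spin Hamiltonians, with no such condition. The proof
combines the cavity increments of Aizenman, Sims and Starr \cite{ASS} with
St{\o}rmer's de Finetti theorem \cite{Stormer}, whose use for quantum
mean-field models goes back to \cite{FSV}.

The paper is organized as follows. Section \ref{sec:Models} introduces the
model and states the results. Section \ref{sec:Der} constructs the BP gauge
and derives the series. Section \ref{sec:Cov} treats graph covers, and Section
\ref{sec:High} treats high temperatures. Section \ref{sec:Con} discusses the
limits of the results. Appendix \ref{app:Fin} proves the de Finetti lemma used
for covers, and Appendix \ref{app:Single} works out a single loop.

\section{Loop series for the quantum factor-graph model}
\label{sec:Models}

\subsection{Quantum factor-graph model}

We keep the terminology of \cite{CC}. A finite bipartite graph has bits $i$,
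checks $\alpha$, and edges $(i\alpha)$ for $i\in\alpha$. The set of checks
adjacent to $i$ is $\partial i$. Each bit carries a Hilbert space
${\cal H}_i$ of any finite dimension. The partition function is
\begin{equation}
Z=\tr e^{K},\qquad K=-\beta H=\sum_iK_i+\sum_\alpha K_\alpha ,
\label{model}
\end{equation}
where $K_i$ and $K_\alpha$ are arbitrary Hermitian operators acting on the bit
$i$ and on the bits of $\alpha$. Every check has at least two bits. We denote
by $k$ the largest degree of a check and by $\Delta$ the largest degree of a
bit. Fix finite decompositions
\begin{equation}
K_\alpha=\sum_s c_{\alpha s}\bigotimes_{i\in\alpha}A_{i\alpha s},\qquad
x_\alpha=\sum_s|c_{\alpha s}|,\qquad x=\max_\alpha x_\alpha ,
\end{equation}
with real $c_{\alpha s}$ and Hermitian $A_{i\alpha s}$ of norm at most one.
Such decompositions always exist, and $\|K_\alpha\|\le x_\alpha$.

\subsection{Model of histories}

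For a Hermitian matrix $K'$ and operators $O_r$ inserted at times
$0<t_1<\dots<t_n<1$, put
\begin{equation}
T[K';\{(t_r,O_r)\}]=\tr\left[e^{t_1K'}O_1e^{(t_2-t_1)K'}O_2\cdots
O_ne^{(1-t_n)K'}\right].
\end{equation}
H\"older's inequality for Schatten norms and the monotonicity of eigenvalues
give, for Hermitian $V$,
\begin{equation}
\left|T[K';\{(t_r,O_r)\}]\right|\le\tr e^{K'}\prod_r\|O_r\|,\qquad
\left|\ln\tr e^{K'+V}-\ln\tr e^{K'}\right|\le\|V\|.
\label{two}
\end{equation}

A {\it history} of the check $\alpha$ is a finite list
$\xi_\alpha=((t_1,s_1),\dots,(t_n,s_n))$ with increasing times in $(0,1)$.
Histories carry the signed measure $d\pi_\alpha=\prod_rc_{\alpha s_r}dt_r$.
The empty history $\emptyset$ has mass one, and the total variation is
$e^{x_\alpha}$. On a bit $i\in\alpha$ the history inserts $A_{i\alpha s_r}$ at
time $t_r$. Several histories are merged in time order; coinciding times have
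measure zero.

Dyson's formula says that adding $K_\alpha$ to $K'$ inside $T$ is the same as
inserting $\xi_\alpha$ on all bits of $\alpha$ and integrating with
$d\pi_\alpha$. Applying it to every check gives the standard representation
(cf.\ \cite{AN})
\begin{equation}
Z=\int\prod_\alpha d\pi_\alpha(\xi_\alpha)\prod_if_i(\xi_{\partial i}),\qquad
f_i(\xi_{\partial i})=T[K_i;\{\xi_\alpha\}_{\alpha\in\partial i}].
\label{dyson}
\end{equation}
The functions $f_i$ are bounded and in general complex.

\subsection{Thermal messages and BP equations}

An {\it environment} of the bit $i$ is a Hermitian operator $K'$ on
${\cal H}_i\otimes{\cal H}'$, with any finite-dimensional ${\cal H}'$. It
defines a message on the edge $(i\alpha)$,
\begin{equation}
m_{i\alpha}(\xi_\alpha)=T[K';\xi_\alpha]/\tr e^{K'} ,
\label{env}
\end{equation}
where the insertions act on ${\cal H}_i$. We call a message {\it thermal} if
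it lies in the closure of the set (\ref{env}) in $L^k(|\pi_\alpha|)$. Let
${\cal M}$ be the set of families $m=(m_{i\alpha})$ of thermal messages.

Put $\hat m_{\alpha i}=\prod_{j\in\alpha\setminus i}m_{j\alpha}$. For
$S\subseteq\partial i$ define
\begin{equation}
G_i^S(\xi_S)=\int f_i\prod_{\gamma\in\partial i\setminus S}
\hat m_{\gamma i}\,d\pi_\gamma,\qquad
Z_i^S=G_i^S(\emptyset),\qquad Z_i=Z_i^{\emptyset},\qquad
z_\alpha=\int d\pi_\alpha\prod_{j\in\alpha}m_{j\alpha}.
\label{local}
\end{equation}
The BP equations and the BP contribution are
\begin{equation}
m_{i\alpha}=\Phi_{i\alpha}(m)\equiv\frac{G_i^{\alpha}}{Z_i^{\alpha}},\qquad
Z_0=\prod_iZ_i\prod_\alpha z_\alpha^{1-|\alpha|}.
\label{BP}
\end{equation}
A solution in ${\cal M}$ will be called a {\it thermal solution}.

\subsection{Loop series}

A generalized loop $C$ is a nonempty set of edges in which no node has degree
one. For a bit of $C$, let $S$ be the set of checks joined to it in $C$. The
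irreducible correlation function at this bit is
\begin{equation}
\mu_i(\xi_S)=\frac{1}{Z_i}\Bigl(\prod_{\alpha\in S}R_{i\alpha}\Bigr)G_i^S,
\qquad
(R_{i\alpha}\varphi)(\xi)=\int d\pi_\alpha(\eta)\,\hat m_{\alpha i}(\eta)
\bigl[\varphi(\xi)m_{i\alpha}(\eta)-m_{i\alpha}(\xi)\varphi(\eta)\bigr],
\label{mu}
\end{equation}
where $R_{i\alpha}$ acts on the variable $\xi_\alpha$. The weight of the loop
is
\begin{equation}
r(C)=\int\prod_{\alpha\in C}\Biggl[\frac{d\pi_\alpha}{z_\alpha}
\prod_{j\in\alpha:\,(j\alpha)\notin C}m_{j\alpha}\Biggr]\prod_{i\in C}\mu_i .
\label{r}
\end{equation}

\medskip\noindent{\bf Theorem 1 (loop series).} {\it For every model
(\ref{model}) and every finite $\beta$, the BP equations have a thermal
solution. For each thermal solution, all $Z_i$ and $z_\alpha$ are positive,
all $r(C)$ are real, and
\begin{equation}
Z=Z_0\Bigl(1+\sum_Cr(C)\Bigr).
\label{series}
\end{equation}
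For every set $F$ of edges, the partial sum
$Z_F/Z_0\equiv1+\sum_{C\subseteq F}r(C)$ is positive. The free energy has the
finite real series
\begin{equation}
\ln Z=\ln Z_0+\sum_{C\ {\rm connected}}w(C),\qquad
w(C)=\sum_{F\subseteq C}(-1)^{|C\setminus F|}\ln Z_F ,
\label{logseries}
\end{equation}
where the sum runs over connected generalized loops.}
\medskip

For diagonal operators, Eq.~(\ref{series}) reduces term by term to the
factor-graph series of \cite{CC} with positive factor functions (Section
\ref{subsec:Class}).

An $M$-cover of the model has $M$ copies of each bit and of each check, with
the same operators. For each edge $(i\alpha)$, a permutation specifies which
copy of $i$ is joined to which copy of $\alpha$. Let $Z^{(M)}$ be the partition
function of the cover, and let $\E$ denote the average over independent
uniform permutations.

\medskip\noindent{\bf Theorem 2 (graph covers).} {\it For every model
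(\ref{model}) and every finite $\beta$ there is a thermal solution $m$ such
that}
\begin{equation}
\lim_{M\to\infty}\bigl(\E Z^{(M)}\bigr)^{1/M}=Z_0(m).
\label{cover}
\end{equation}

A solution lifts to every cover, where its BP contribution is $Z_0^M$. Thus,
for the solution in Theorem 2, the whole loop series of a random cover has
mean $e^{o(M)}$. By Markov's inequality, for each $\epsilon>0$ we have
$M^{-1}\ln Z^{(M)}\le\ln Z_0+\epsilon$ with probability tending to one.

For the last statement, let $n(C)$ be the number of checks in $C$. Let $D\ge1$
bound the number of other checks that share a bit with a given check, and put
\begin{equation}
\theta=(e^x-1)e^{2x}\sum_{q=2}^k\binom kq(2e^{2x})^q,\qquad\rho=12D\theta .
\end{equation}

\noindent{\bf Theorem 3 (high temperature).} {\it If
$2(\Delta-1)(k-1)e^x(e^x-1)<1$, the thermal solution is unique, and iteration
of $\Phi$ converges to it geometrically from any point of ${\cal M}$. If
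$\rho<1$, then for every check $\alpha$
\begin{equation}
\sum_{C\ni\alpha,\ C\ {\rm connected}}|w(C)|\,\rho^{-n(C)}\le1 .
\label{conv}
\end{equation}
Both conditions are independent of the $K_i$ and of the local dimensions.}
\medskip

With $N$ checks, omitting from (\ref{logseries}) the loops with at least $n$
checks therefore costs at most $N\rho^n$. In particular
$|\ln Z-\ln Z_0|\le N\rho^g$ if every cycle passes through at least $g$
checks.

\section{Loop series derivation}
\label{sec:Der}

\subsection{Existence of the BP gauge}

Let $\bar\xi$ be the history obtained from $\xi$ by the reflection
$t\to1-t$.

\medskip\noindent{\bf Lemma 1.} {\it The set ${\cal M}$ is nonempty, closed and
convex. For $m\in{\cal M}$:

(i) $m_{i\alpha}(\emptyset)=1$, $|m_{i\alpha}|\le1$ and
$m_{i\alpha}(\bar\xi)=\overline{m_{i\alpha}(\xi)}$, almost everywhere;

(ii) $|G_i^S|\le Z_i^S$ and
$G_i^S(\bar\xi_S)=\overline{G_i^S(\xi_S)}$;

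(iii) $z_\alpha$ and, for $\alpha\in\partial i\setminus S$, the ratio
$Z_i^S/Z_i^{S\cup\alpha}$ lie in $[e^{-x_\alpha},e^{x_\alpha}]$, while
$Z_i^{\partial i}=\tr e^{K_i}$;

(iv) $\Phi(m)\in{\cal M}$.}

\medskip\noindent{\it Proof.} Given two environments $K'$ and $K''$, the direct
sum $(K'+a)\oplus(K''+b)$ is an environment. Its message is a convex
combination of the two messages, with any positive weights as the constants
$a,b$ vary. Hence the closure is convex.

Suppose first that each $m_{j\gamma}$ comes from an environment
$K'_{j\gamma}$. Item (i) follows from (\ref{two}) and from taking the adjoint
under the trace. Take independent copies of these environments and form
\begin{equation}
K_i^S=K_i+\sum_{\gamma\in\partial i\setminus S}
\Bigl(K_\gamma+\sum_{j\in\gamma\setminus i}K'_{j\gamma}\Bigr),
\end{equation}
where $K_\gamma$ acts on $i$ and on the bits $j$ of the copies. By Dyson's
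formula, $G_i^S$ is $T[K_i^S;\xi_S]$ divided by the product of the traces
$\tr e^{K'_{j\gamma}}$. In the same way,
\begin{equation}
z_\alpha=\frac{\tr\exp\bigl(K_\alpha+\sum_{j\in\alpha}K'_{j\alpha}\bigr)}
{\prod_{j\in\alpha}\tr e^{K'_{j\alpha}}} .
\end{equation}
Now (\ref{two}) gives (ii) and (iii). Item (iv) holds because
$\Phi_{i\alpha}(m)$ is the message of the environment $K_i^\alpha$.

The measures are finite and the $f_i$ are bounded. By H\"older's inequality,
$z_\alpha$ and $G_i^S$ are bounded multilinear functions of messages in $L^k$,
with $G_i^S$ measured in the supremum norm. The denominators in $\Phi$ are
bounded below by (iii). All the statements therefore pass to the closure.
$\square$
\medskip

An integral operator with a bounded kernel between finite measure spaces is
compact from $L^k$ to $L^k$. Indeed, it is Hilbert--Schmidt on $L^2$, and it
maps bounded subsets of $L^k\subseteq L^2$ to uniformly bounded sets, on which
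the $L^2$ and $L^k$ topologies agree. The function $G_i^\alpha$ is the image
of the bounded function $\prod_{\gamma\in\partial i\setminus\alpha}\hat m_{\gamma i}$ under such
an operator, with kernel $f_i$. The number $Z_i^\alpha$ ranges in a compact
subset of $(0,\infty)$. So $\Phi$ maps the closed convex set ${\cal M}$
continuously into a compact subset of ${\cal M}$. By Schauder's theorem it has
a fixed point. The set of thermal solutions is closed and contained in
$\Phi({\cal M})$, so it is compact.

\subsection{Expansion in the BP gauge}

On each edge introduce two operators acting on functions of $\xi_\alpha$:
\begin{equation}
P_{i\alpha}\varphi=\frac{m_{i\alpha}}{z_\alpha}\int d\pi_\alpha\,
\hat m_{\alpha i}\,\varphi,\qquad
Q_{i\alpha}=1-P_{i\alpha}=\frac{R_{i\alpha}}{z_\alpha}.
\end{equation}
They satisfy
\begin{equation}
Q_{i\alpha}m_{i\alpha}=0,\qquad
\int d\pi_\alpha\,\hat m_{\alpha i}\,Q_{i\alpha}\varphi=0 .
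\label{ends}
\end{equation}
In (\ref{dyson}) replace $f_i$ by
$\prod_{\alpha\in\partial i}(P_{i\alpha}+Q_{i\alpha})f_i$ and expand. Each term
is labeled by the set $C$ of edges that carry $Q$. At a bit whose edges in $C$
lead to the checks of $S$, the definitions give
\begin{equation}
\prod_{\alpha\in S}Q_{i\alpha}\prod_{\gamma\in\partial i\setminus S}
P_{i\gamma}\,f_i
=\frac{Z_i}{\prod_{\gamma\in\partial i}z_\gamma}\;\mu_i
\prod_{\gamma\in\partial i\setminus S}m_{i\gamma},
\end{equation}
with $\mu_i=1$ for empty $S$. For a check outside $C$, the integral over its
history gives $z_\alpha$. Collecting the factors, the term labeled by $C$ is
$Z_0r(C)$, with $r(C)$ given by (\ref{r}) and $r(\emptyset)=1$.

Suppose that the bit $i$ has the single edge $(i\alpha)$ in $C$. By the BP
equation, $G_i^\alpha$ is proportional to $m_{i\alpha}$, so $\mu_i=0$ by the
first identity in (\ref{ends}). Suppose instead that the check $\alpha$ has the
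single edge $(i\alpha)$ in $C$. Then the integral over $\xi_\alpha$ vanishes by
the second identity. Only generalized loops survive, which proves
(\ref{series}).

\subsection{Positivity and the connected form}
\label{subsec:Pos}

For any $m\in{\cal M}$ and any edge set $F$, consider
\begin{equation}
Z_F=\int\prod_\alpha d\pi_\alpha\prod_i
\Bigl(\prod_{\alpha\in\partial i:\,(i\alpha)\notin F}P_{i\alpha}\Bigr)f_i .
\label{ZF}
\end{equation}
At a solution, the same expansion shows that this is the $Z_F$ of Theorem 1.

If the messages come from environments, $P_{i\alpha}$ has a physical meaning.
The edge $(i\alpha)$ is cut. The check $\alpha$ acts on a copy of the
environment of $m_{i\alpha}$ instead of on $i$. The bit $i$ is joined to a new
copy of $\alpha$, whose other bits are supplied by the environments of the
$m_{j\alpha}$. Thus $Z_F$ is the partition function of a Hermitian operator,
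divided by the traces of the environments and by one factor $z_\alpha$ per cut
edge. Removing all checks and using (\ref{two}), we obtain
\begin{equation}
Z_F\ge\exp\Bigl[-\sum_\alpha(1+2|\alpha|)x_\alpha\Bigr]\prod_i\tr e^{K_i}>0 .
\end{equation}
By continuity this holds throughout ${\cal M}$. M\"obius inversion gives
$Z_0r(C)=\sum_{F\subseteq C}(-1)^{|C\setminus F|}Z_F$, so $r(C)$ is real.

Define $w(C)$ by the formula in (\ref{logseries}) for every nonempty edge set.
M\"obius inversion gives $\ln Z=\ln Z_0+\sum_Cw(C)$. If $C$ has a node of
degree one, no generalized loop inside $C$ uses the edge at that node. Then
$Z_F$, for $F\subseteq C$, does not depend on this edge, and $w(C)=0$. If $C$
splits into two parts with no common node, then $r$, and hence $Z_F/Z_0$,
factorizes over the parts. Again $w(C)=0$. This completes the proof of Theorem
1.

\subsection{Relation to the classical series}
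\label{subsec:Class}

Let all operators be diagonal in a basis $|\sigma_i\rangle$. For a function
$\varphi$ of $\sigma_i$ put
$\tilde\varphi(\xi_\alpha)=\sum_\sigma\varphi(\sigma)\prod_r
A_{i\alpha s_r}(\sigma)$. Summing the exponential series gives
\begin{equation}
\int d\pi_\alpha\prod_{i\in\alpha}\tilde\varphi_i
=\sum_{\sigma_\alpha}e^{K_\alpha(\sigma_\alpha)}
\prod_{i\in\alpha}\varphi_i(\sigma_i).
\end{equation}
A normalized classical message $p_{i\alpha}>0$ gives the thermal message
$\tilde p_{i\alpha}$, with environment $K'=\ln p_{i\alpha}$. By the last
identity, a classical BP solution gives a solution of (\ref{BP}). The operator
$P_{i\alpha}$ then replaces the Kronecker symbol on the edge by the normalized
product of the two classical messages. For binary spins the remainder has rank
one, and this splitting is the edge identity of \cite{CC}. So $Z_0$ and all
$r(C)$ coincide with their classical values.

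\section{Belief propagation from graph covers}
\label{sec:Cov}

We now prove Theorem 2. The model is fixed, and constants may depend on it.

\subsection{Belief propagation as a saddle point}

Let ${\cal V}$ be the set of values of $Z_0$ at thermal solutions.

\medskip\noindent{\bf Lemma 2.} {\it ${\cal V}$ is a compact subset of
$(0,\infty)$ of Lebesgue measure zero.}

\medskip\noindent{\it Proof.} Compactness follows from that of the set of
solutions. Regard the $L^k$ spaces as real Banach spaces. In a neighborhood of
${\cal M}$, the maps $\Phi$ and $Z_0$ are smooth.

Every solution of (\ref{BP}) in this neighborhood is a stationary point of
$Z_0$. To see this, vary $m_{j\alpha}$. Only $z_\alpha$ and the $Z_i$ with
$i\in\alpha\setminus j$ change. We have
$Z_i=\int d\pi_\alpha\hat m_{\alpha i}G_i^\alpha$, where $G_i^\alpha$ does not
depend on $m_{j\alpha}$ and equals $Z_i^\alpha m_{i\alpha}$ at the solution.
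Hence $\delta Z_i/Z_i=\delta z_\alpha/z_\alpha$. These $|\alpha|-1$
contributions cancel that of $z_\alpha^{1-|\alpha|}$.

At a thermal solution the messages are bounded. The derivative $\Phi'$ is
therefore compact, being a sum of finite-rank operators and of bounded maps
followed by the integral operators with kernels $f_i$. So $1-\Phi'$ is
Fredholm. Let $\Pi$ be a projection onto its range. By the implicit function
theorem, the equation $\Pi(m-\Phi(m))=0$ locally defines a smooth
finite-dimensional manifold. It contains all nearby solutions, and they are
critical points of the restriction of ${\rm Re}\,Z_0$. By Sard's theorem their
values form a null set. Finitely many such neighborhoods cover the thermal
solutions. $\square$

\subsection{Covers with free legs}

We need slightly incomplete covers. Take $n_i$ copies of each bit and
$n_\alpha$ copies of each check, with $n_\alpha\le n_i$ for $i\in\alpha$. For
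each edge choose an independent uniform permutation $\tau_{i\alpha}$ of
$\{1,\dots,n_i\}$. For $u\le n_\alpha$, join the $u$th copy of $\alpha$ to the
copy $\tau_{i\alpha}(u)$ of $i$. The remaining positions $u>n_\alpha$ form an
ordered list of {\it free legs} of type $(i\alpha)$, located at the copies
$\tau_{i\alpha}(u)$. Besides the uniform law we use the {\it tilted law}, whose
density is proportional to the partition function.

In all ensembles below $n_i=M+O(1)$ and $n_i-n_\alpha=L+O(1)$. The following
fact holds under both laws when $L/M\to0$.

\medskip\noindent{\bf Local structure.} {\it Start from a bounded number of
specified free legs or specified copies of bits. With probability tending to
one, their neighborhoods of any fixed radius are disjoint trees and contain no
other free legs.}
\medskip

Indeed, composing one permutation with a transposition moves at most two
checks. By (\ref{two}) it changes the partition function by a factor of at most
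$e^{4x}$. Hence, given $s$ revealed values of the permutations, each possible
new value of $\tau_{i\alpha}(u)$ or of $\tau_{i\alpha}^{-1}(v)$ has conditional
probability at most $e^{4x}/(n_i-s)$. Exploring the neighborhoods takes a
bounded number of steps. Each step meets a known node or a free leg with
probability $O((L+1)/M)$.

Our base ensemble ${\cal B}$ has
\begin{equation}
n_i=M,\qquad n_\alpha=M-L-2(|\alpha|-1).
\end{equation}
Denote its mean partition function by $Y_{\cal B}$. Choose distinct free legs
of types $\ell_1,\dots,\ell_q$ and insert the history $\xi_a$ at the $a$th of
them. Let
\begin{equation}
W(\xi_1,\dots,\xi_q)=\E\,T[K;\xi_1,\dots,\xi_q]/Y_{\cal B},\qquad|W|\le1 .
\end{equation}

\noindent{\bf Lemma 3.} {\it Every sequence with $L\to\infty$ and $L/M\to0$ has
a subsequence along which
\begin{equation}
W(\xi_1,\dots,\xi_q)\to\int\nu(dm)\prod_{a=1}^qm_{\ell_a}(\xi_a)
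\label{finetti}
\end{equation}
for all $q$, all types, and all histories with distinct times. Here $\nu$ is
the law of a random family $m\in{\cal M}$, defined at every history and obeying
Lemma 1(i) at every history.}
\medskip

The proof is in Appendix \ref{app:Fin}. We work along such a subsequence.
Suppose that a fixed finite set of new bits and checks is attached to free legs
of ${\cal B}$. By Dyson's formula and dominated convergence, the new mean
partition function divided by $Y_{\cal B}$ converges. The limit is the
$\nu$-average of the corresponding integral, with a message on each leg used. A
new check contributes $z_\alpha$. A {\it star}, i.e.\ a new bit $i$ together
with new copies of all its checks, contributes $Z_i$. A star from which the
check $\alpha$ is missing contributes $G_i^\alpha(\xi)$ when $\xi$ is inserted
at its free leg.

\subsection{The limiting messages solve the BP equations}

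Fix an edge $(i\alpha)$. Enlarge the parameters of ${\cal B}$ by two copies of
$i$ and two copies of each $\gamma\in\partial i\setminus\alpha$. Consider the
first four free legs of type $(i\alpha)$ in the enlarged ensemble. For $a\ne b$
let $\Xi_{ab}$ be the mean of $T$, with $\xi$ inserted at leg $a$ and $\bar\xi$
at leg $b$. For almost every $\xi$ all the times are distinct. By symmetry
$\Xi_{ab}$ does not depend on $a,b$, so
\begin{equation}
\Xi_{12}-\Xi_{14}-\Xi_{32}+\Xi_{34}=0 .
\label{four}
\end{equation}
With probability tending to one under both laws, the bits at legs 1 and 2 have
no other free legs. Conditioned on this event, the uniform ensemble is
${\cal B}$ with two stars attached, each missing the check $\alpha$. Legs 3
and 4 are free legs of ${\cal B}$. Since $|T|$ is at most the partition
function, the complementary event contributes a vanishing fraction of the mean
partition function, which is $O(Y_{\cal B})$. Divide (\ref{four}) by
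$Y_{\cal B}$ and pass to the limit. Using the reflection identities of Lemma 1,
we find
\begin{equation}
0=\int\nu(dm)\bigl[G_i^\alpha(\xi)-Z_i^\alpha m_{i\alpha}(\xi)\bigr]
\bigl[G_i^\alpha(\bar\xi)-Z_i^\alpha m_{i\alpha}(\bar\xi)\bigr]
=\int\nu(dm)\bigl|G_i^\alpha(\xi)-Z_i^\alpha m_{i\alpha}(\xi)\bigr|^2 .
\end{equation}
Integration over $\xi$ with $|\pi_\alpha|$ shows that $\nu$ is concentrated on
thermal solutions.

\subsection{Growth rate}

Let $Y_M$ be the mean partition function for $n_i=M$ and $n_\alpha=M-L$. By
(\ref{two}),
\begin{equation}
\bigl|\ln Y_M-\ln\E Z^{(M)}\bigr|\le L\sum_\alpha x_\alpha .
\label{same}
\end{equation}
For $h=0,1,2$ consider the ensemble defining $Y_{M+h}$. With probability
tending to one under both laws, the last $h$ copies of each bit have no free
legs, and no two of these copies share a check. Conditioning the uniform law on
this event thus changes the mean partition function by a factor $1+o(1)$. Up to
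relabeling, the conditioned ensemble is ${\cal B}$ with $h$ stars for each bit
and $(2-h)(|\alpha|-1)$ further copies of each check attached. The number of
checks is correct, since
\[
M-L-2(|\alpha|-1)+h|\alpha|+(2-h)(|\alpha|-1)=M+h-L .
\]
Consequently
\begin{equation}
\frac{Y_{M+h}}{Y_{\cal B}}\to\int\nu(dm)\prod_iZ_i^{\,h}\prod_\alpha
z_\alpha^{(2-h)(|\alpha|-1)}
=\int\nu(dm)\,Z_0^{\,h}\prod_\alpha z_\alpha^{2(|\alpha|-1)} .
\end{equation}
The last product is positive and independent of $h$. Put $s_M=Y_{M+1}/Y_M$.
Then $s_M$ and $s_Ms_{M+1}$ converge to the first and second moments of a
probability measure on ${\cal V}$. If $\bar v$ is its mean, $s_{M+1}-s_M$
converges to its variance divided by $\bar v$. The variance is at least
$\dist(\bar v,{\cal V})^2$.

It follows that for every $\epsilon>0$ there is a fixed $L$ such that, for all
large $M$,
\begin{equation}
s_{M+1}-s_M\ge\frac{\dist(s_M,{\cal V})^2}{v_*}-\epsilon,\qquad
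v_*=\max{\cal V}.
\label{step}
\end{equation}
Otherwise we could choose, for each $L$, some $M\ge L^2$ violating
(\ref{step}), and apply the argument above to this sequence.

Let $\lambda>0$ satisfy $\dist(\lambda,{\cal V})\ge2\eta>0$, and take
$\epsilon<\min(\eta,\eta^2/v_*)$. For large $M$, the inequality
$s_M\ge\lambda$ implies $s_{M+1}\ge\lambda$. Indeed, if $s_M\ge\lambda+\eta$,
the next term is smaller by at most $\epsilon$. If
$\lambda\le s_M<\lambda+\eta$, the next term is larger. So the sequence $s_M$
eventually stays on one side of $\lambda$. By (\ref{same}), $\lambda$ cannot
lie strictly between the lower and upper limits of $(\E Z^{(M)})^{1/M}$. Such
$\lambda$ are dense by Lemma 2. Hence the limit exists; call it $v$. It is
positive and finite by (\ref{two}).

Suppose that $\dist(v,{\cal V})\ge3\eta$ for some $0<\eta<v$. Apply the
preceding paragraph to $\lambda=v\pm\eta$. Since the growth rate is $v$, we
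must have $v-\eta\le s_M<v+\eta$ for all large $M$. In this interval
(\ref{step}) makes $s_M$ increase by a fixed positive amount at every step,
which is impossible. Therefore $v\in{\cal V}$, and Theorem 2 is proved.

\section{Loop series at high temperature}
\label{sec:High}

Put $y=e^x-1$. This bounds the total variation of $\pi_\alpha$ on nonempty
histories.

\subsection{Convergence of BP}

Let $m,m'\in{\cal M}$ differ in one message $m_{j\gamma}$, by $\delta$ in the
$L^\infty$ norm, where $\gamma\in\partial i\setminus\alpha$ and $j\ne i$. Write
$G_i^\alpha=\int d\pi_\gamma\,\hat m_{\gamma i}G_i^{\{\alpha,\gamma\}}$. The two
messages agree on the empty history. By Lemma 1, $G_i^\alpha$ and $Z_i^\alpha$
each change by at most
$y\delta Z_i^{\{\alpha,\gamma\}}\le ye^x\delta Z_i^\alpha$. Since
$|\Phi_{i\alpha}|\le1$, their ratio changes by at most $2ye^x\delta$.

The function $\Phi_{i\alpha}$ depends on at most $(\Delta-1)(k-1)$ messages.
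Changing them one at a time shows that $\Phi$ is Lipschitz on ${\cal M}$ in
$L^\infty$, with constant $2(\Delta-1)(k-1)ye^x$. This proves the first part of
Theorem 3.

\subsection{Convergence of the series}

By Lemma 1, $|G_i^S|/Z_i\le e^{x|S|}$ and $1/z_\alpha\le e^x$. From (\ref{mu})
we have $|R_{i\alpha}\varphi|\le2e^x\|\varphi\|_\infty$. At $\xi=\emptyset$ the
bound improves to $2y\|\varphi\|_\infty$, because the term $\eta=\emptyset$
vanishes. For a check with $q\ge2$ edges in $C$, integration of these bounds
over its history gives at most
\[
(2y)^q+y(2e^x)^q\le ye^x(2e^x)^q .
\]
Therefore, at every temperature,
\begin{equation}
|r(C)|\le\prod_{\alpha\in C}ye^{2x}(2e^{2x})^{q_\alpha},
\end{equation}
where $q_\alpha$ is the degree of $\alpha$ in $C$. The sum of $|r(C)|$ over
loops with a given set of $n$ checks is thus at most $\theta^n$.

As in \cite{MZ}, regard connected generalized loops as polymers. Two polymers
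are incompatible, written $C'\nsim C$, if they share a node. Then $Z_F/Z_0$ is
the partition function of the polymers contained in $F$. Add each single check
as a polymer with weight zero and $n=1$.

We use the Koteck\'y--Preiss theorem \cite{KP} in the following form. Suppose
that $\rho<1$ and
\begin{equation}
\sum_{C'\nsim C}|r(C')|\,(e/\rho)^{n(C')}\le n(C)\qquad\mbox{for all }C.
\label{KPc}
\end{equation}
Then the logarithm of each of these partition functions is the sum of weights
$\phi({\cal C})$ over the clusters ${\cal C}$ formed from its polymers, and
\begin{equation}
\sum_{{\cal C}\nsim C}|\phi({\cal C})|\prod_{C'\in{\cal C}}\rho^{-n(C')}
\le n(C).
\label{KPr}
\end{equation}

In a graph of degree at most $D$, at most $(eD)^{n-1}$ connected sets of size
$n$ contain a given vertex \cite{BCKL}. A polymer incompatible with $C$
contains one of at most $(D+1)n(C)$ checks, and every loop has at least two
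checks. So the left side of (\ref{KPc}) is at most
\[
n(C)(D+1)\sum_{n\ge2}(eD)^{n-1}\Bigl(\frac{e\theta}{\rho}\Bigr)^n
\le\frac2e\,n(C)\sum_{n\ge2}\Bigl(\frac{e^2}{12}\Bigr)^n<n(C).
\]
By M\"obius inversion, $w(C)$ is the sum of $\phi({\cal C})$ over the clusters
whose union is $C$. Applying (\ref{KPr}) to the single check $\alpha$ gives
(\ref{conv}).

\section{Conclusions}
\label{sec:Con}

The loop calculus requires neither commuting interactions nor positive path
weights. The positivity of quantum partition functions is enough to produce a
BP gauge at every temperature. It also makes the connected series
(\ref{logseries}) well defined, and it identifies the first term with the
annealed growth rate on covers. The Heisenberg model mentioned in \cite{CC} is
included on every graph and for couplings of either sign.

The results have several limits. The series has finitely many terms, but each
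term is an integral over histories. Outside the range of Theorem 3, the
existence proof does not give an algorithm for finding a solution. The
constants in Theorem 3 are not optimized, and we do not claim a larger
temperature range than that of ordinary cluster expansions \cite{MH}. The gain
over those expansions is that all tree contributions are contained in the first
term.

Theorem 2 states that the growth rate is attained by some thermal solution. For
classical models it is the largest Bethe value \cite{Vontobel}, and we have not
determined whether this remains true with a sign problem. The theorem concerns
the mean over covers. For a typical cover it gives only an upper bound on
$\ln Z$. Finally, we have treated finite-dimensional spins at positive
temperature. Fermions, unbounded bosons and ground states require separate
arguments.

\appendix

\section{Decomposition of the cavity state}
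\label{app:Fin}

We prove Lemma 3. For $\ell=(i\alpha)$, delete a lift of this edge from the
universal cover of the factor graph, and let ${\cal T}_\ell$ be the component
containing the bit. Take the forest with countably many copies of each
${\cal T}_\ell$, and let ${\cal A}$ be its quasi-local $C^*$-algebra. The
interactions have finite range and bounded degree. They therefore define a
dynamics $U_t$, the limit of $X\mapsto e^{-itK}Xe^{itK}$. By the Lieb--Robinson
bound, for fixed $t$ and local $X$, the operator $U_t(X)$ is approximated in
norm by the dynamics of a bounded neighborhood, uniformly over our graphs
\cite{BR}.

\subsection{The limiting state}

By the local structure, the neighborhoods of the first free legs in ${\cal B}$
are, with tilted probability tending to one, the corresponding parts of this
forest. The identification is unique, since a node has at most one neighbor of
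each type. Restrict the Gibbs state to these neighborhoods and average with the
tilted law. A diagonal subsequence converges to a state $\omega$ on ${\cal A}$.
By the Lieb--Robinson bound, all averaged real-time correlation functions of
local operators converge to those of $\omega$.

The KMS condition can be written as
\begin{equation}
\int dt\,f(t)\,\omega(XU_t(Y))=\int dt\,f(t+i)\,\omega(U_t(Y)X)
\label{KMS}
\end{equation}
for all $f$ whose Fourier transform is smooth and compactly supported
\cite{BR}. It holds for each finite Gibbs state, and so it holds for $\omega$.

The state $\omega$ is invariant under permutations of trees of the same type.
St{\o}rmer's theorem \cite{Stormer} says that a permutation-invariant state on
an infinite tensor power of a unital $C^*$-algebra is a mixture of tensor
powers of states. Apply it to blocks containing one tree of each type. By the
separate permutation invariance, operators on distinct trees can be moved to
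distinct blocks. Hence
\begin{equation}
\omega=\int\nu(d\varphi)\bigotimes_\ell\varphi_\ell^{\otimes\infty},
\label{mix}
\end{equation}
where $\varphi_\ell$ is a state on ${\cal T}_\ell$.

Almost every $\varphi_\ell$ is a KMS state. To see this, take $X,Y$ on one copy
of ${\cal T}_\ell$, and replace $X$ in (\ref{KMS}) by $XX'$, where $X'$ is a
product of operators on other trees. The operator $X'$ commutes with $U_t(Y)$.
So the difference between the two sides of (\ref{KMS}) for $\varphi_\ell$ is
orthogonal, under $\nu$, to every polynomial in the expectations of the states
$\varphi_{\ell'}$. By the Stone--Weierstrass theorem it vanishes almost surely.
A countable dense family of $X,Y,f$ suffices.

\subsection{Approximation by finite environments}

Let $\varphi$ be a KMS state on ${\cal T}_\ell$. In its cyclic representation
the vector $\Omega$ is separating for the generated von Neumann algebra, and
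the modular group is $U_{-t}$ \cite{BR}. The restriction of $\varphi$ to depth
$n$ therefore has an invertible density matrix $e^{K'_n}$. The operator $K'_n$
is an environment of the root.

We use the convergence of modular groups along increasing subalgebras
\cite{Araki}: for local $X$,
\begin{equation}
e^{-itK'_n}Xe^{itK'_n}\to U_t(X)\quad\mbox{strongly}.
\label{mod}
\end{equation}
Briefly, the $n$th modular operator is defined by restricting the quadratic
form $X\Omega\mapsto\|X^*\Omega\|^2$ to operators of depth $n$. The union of
these subspaces is a form core, by Kaplansky's density theorem. The resolvents
then converge strongly, and so do the imaginary powers. This gives (\ref{mod})
on $\Omega$, and hence everywhere, because $\Omega$ is cyclic for the
commutant. By (\ref{mod}), all real-time correlation functions of the
environments $K'_n$ converge to those of $\varphi$.

\subsection{Continuation to imaginary time}

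Fix histories with distinct times. Merge them into a list $(t_r,O_r)$, and let
$b>1$ be the reciprocal of the largest time. For a finite system put
\begin{equation}
\chi(u)=\frac{1}{\tr e^{K'}}\tr\Bigl[e^{K'}\prod_r
e^{-iut_rK'}O_re^{iut_rK'}\Bigr],
\end{equation}
with the factors in increasing time order. This function is entire, and
$\chi(i)=T/\tr e^{K'}$. For real $u$ it is a real-time correlation function. By
H\"older's inequality, $|\chi|\le1$ in the strip $0\le{\rm Im}\,u\le b$.

We use the two-constants theorem in the following form. If functions are
analytic in the strip, continuous and uniformly bounded on its closure, and
tend to zero at every real point, then they tend to zero inside the strip.

Apply this first to differences of the functions $\chi$ of the environments
$K'_n$, for a single history $\xi$. It shows that their messages converge at
every $\xi$. Call the limit $m_\ell(\xi)$. It depends measurably on
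$\varphi_\ell$ and obeys Lemma 1(i) at every history. It is thermal by bounded
convergence.

Next compare two sequences of functions. The first is the tilted average of
$\chi$ in ${\cal B}$, whose value at $u=i$ is $W$. The second is the
$\nu$-average of the product, over the legs, of the functions $\chi$ of the
environments $K'_n$. Operators on different trees commute at all real times.
By (\ref{mix}), both sequences therefore have the same limit for real $u$. So
they have the same limit at $u=i$, which is (\ref{finetti}).

\section{Single loop example}
\label{app:Single}

Let the factor graph be one cycle, and take any thermal solution. Lift it to
the connected $M$-cover, which is a cycle $M$ times longer. Let $F$ consist of
all edges of this cover but one. It contains no loop, so $Z_F=Z_0^M$. By the
interpretation of $Z_F$ in Section \ref{subsec:Pos} and by (\ref{two}),
$\ln Z_F$ differs from the logarithm of the partition function of the long
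cycle by at most $4x$. Thus $\ln Z_0$ is the limit of that logarithm divided by
$M$. The first term of the series is the exact solution of the infinite chain,
and the single loop term is the whole finite-size correction.

Take two qubits and two checks, the graph used as an illustration in \cite{CC},
with $K_1=K_2=0$ and
\begin{equation}
K_a=K_b=\frac J2\left(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y\right).
\end{equation}
Direct diagonalization gives $Z=4\cosh^2J$. The infinite chain is the XX model,
whose free-fermion solution gives
\begin{equation}
Z_0=4\exp\Bigl[\frac2\pi\int_0^\pi dp\,\ln\cosh(J\cos p)\Bigr],\qquad
1+r=\cosh^2J\,\exp\Bigl[-\frac2\pi\int_0^\pi dp\,\ln\cosh(J\cos p)\Bigr].
\end{equation}
For small $J$ this yields $r=J^2/2+O(J^4)$. The same leading term follows from
(\ref{r}). Each check then carries one insertion, $\mu_1=\mu_2=\delta_{ss'}$ to
leading order for $s,s'\in\{x,y\}$, and the sum over the labels is $2(J/2)^2$.
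For large positive $J$ we have $\ln(1+r)=(2-4/\pi)J+O(1)$. Here the loop
accounts for the difference in ground-state energy between the short ring and
the same length of the infinite chain.

\end{document}
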